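# The exact failure of reparametrization invariance for parallel transport over path spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Lahiri and Sengupta gave sufficient conditions for parallel transport over path space to be independent of the parametrization of the surface swept out. We determine exactly how the transport depends on the parametrization, with no curvature hypothesis. Fix any reparametrization of the square that does not preserve the foliation by horizontal lines. As the surface varies, the resulting changes in the transport fill out precisely an explicit connected Lie group, which does not depend on the reparametrization. This gives a necessary and sufficient condition for invariance, and shows that invariance under one such reparametrization forces invariance under all thin homotopies. We also give a necessary and sufficient condition for each individual surface.

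## 1. Introduction

### 1.1. Setting

We use the setting of [1]. All maps are smooth, $I=[0,1]$, and composition is often written as juxtaposition.

Let $(G,H,\tau,\alpha)$ be a crossed module of finite-dimensional Lie groups. A dot denotes the induced actions of $G$ and $\mathfrak g$ on $\mathfrak h$, so that $\tau(Y)\cdot Y'=[Y,Y']$. Let $\pi:P\to M$ be a principal $G$-bundle over a connected manifold, with connections $A$ and $\bar A$. Let $B$ be an equivariant $\mathfrak h$-valued 2-form on $P$ that vanishes on vertical vectors. Write $F$ for the curvature of $\bar A$, and put
$$C=F+\tau B,\qquad \varphi=A-\bar A .$$
The form $C$ is the *fake curvature*. The connection of [1] on the space of $\bar A$-horizontal paths is $\omega=\mathrm{ev}_1^*A+\int\tau B$.

Fix $p\in P$ and put $o=\pi(p)$. A *surface based at $p$* is a map $\Gamma:I^2\to M$ with $\Gamma(1,0)=o$. Surfaces are based at $p$ unless stated otherwise. Let $\hat\Gamma$ be the lift with $\hat\Gamma(1,0)=p$ for which $\hat\Gamma(1,\cdot)$ is $A$-horizontal and every $\hat\Gamma(\cdot,s)$ is $\bar A$-horizontal. Define
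$$\beta_\Gamma(s)=\int_0^1B(\partial_t\hat\Gamma,\partial_s\hat\Gamma)\,dt,\qquad h_\Gamma'h_\Gamma^{-1}=-\beta_\Gamma,\qquad h_\Gamma(0)=e,$$
and set $h(\Gamma)=h_\Gamma(1)\in H$.

The function $h_\Gamma$ is the function $h_0$ of [1, Theorem 2.4]. By that theorem, the $\omega$-parallel translate of $\hat\Gamma(\cdot,0)$ along $\Gamma$ is $\hat\Gamma(\cdot,1)\,\tau(h(\Gamma))$.

A *reparametrization* is a diffeomorphism $\Phi$ of $I^2$ fixing the four vertices. It preserves the orientation and each edge. It is *foliated* if its second component depends only on $s$. The *defect* is
$$\delta(\Gamma,\Phi)=h(\Gamma)^{-1}h(\Gamma\Phi)\in H .$$
Let $\mathcal D$ be the group of reparametrizations equal to the identity near $\partial I^2$.

A *thin homotopy* is a map $J:I^2\times I\to M$ of rank at most 2 which has rank at most 1 on $(\text{edge})\times I$ for each edge, and is constant on $(\text{vertex})\times I$ for each vertex. Write $J_r=J(\cdot,r)$. If $\Phi:I^2\to I^2$ maps each edge into itself, then
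$$J(z,r)=\Gamma\big((1-r)z+r\Phi(z)\big)\tag{1}$$
is a thin homotopy from $\Gamma$ to $\Gamma\Phi$.

### 1.2. Previous results

The main theorem of [1], Theorem 2.3, says that $\tau(\delta(\Gamma,\Phi))=e$ in two cases:

* **(i)** $C=0$ and $\Phi$ is foliated.
* **(ii)** $\mathrm{ev}_1^*\varphi-\mathrm{ev}_0^*\varphi+\int C=0$, and $\Phi$ reparametrizes the two vertical edges in the same way.

The identity in (ii) is equivalent to $C=\varphi=0$. To see this, test it on variations vanishing at both ends, and then on variations vanishing at one end.

Stronger results are known.

* Foliated reparametrizations need no curvature hypothesis [2, §2.4], [3, §2].
* For one connection with $C=0$, the $H$-valued transport is invariant under all thin homotopies. See Baez–Schreiber [4], Schreiber–Waldorf [5], Faria Martins–Picken [6] and Waldorf [7]. The condition $C=0$ is also necessary for the transport to be a 2-functor [4, 5]. That requirement prescribes $\tau(h)$ in terms of the boundary and is stronger than invariance.
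* For one connection and fixed endpoints, thin homotopy invariance is equivalent to the vanishing of a path-space 2-form on the vector fields generating thin homotopies [4], [8, Proposition 11.14].
* Alvarez, Ferreira and Sánchez-Guillén [2] study invariance under all diffeomorphisms, for based loops and $G=H$. They exhibit the nonlocal commutator of $B$ with the fake curvature in the loop-space curvature, and derive necessary conditions for invariance. An earlier obstruction is due to Teitelboim [9].

Kim–Saemann [10] and Bak–Gustavsson [11] obtain invariance without $C=0$ by changing the definition of transport. Voorhaar [12] proves an Ambrose–Singer theorem for 2-holonomy in a setting where thin homotopy invariance already holds.

The necessary conditions above assume invariance for all surfaces and all reparametrizations at once. They do not say what the defects are when invariance fails.

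### 1.3. New results

For $q\in P$, let $\bar P(q)$ be the set of points joined to $q$ by $\bar A$-horizontal paths. Let $Q$ be the set of points joined to $p$ by $A$-horizontal paths. Define:

* $\mathfrak b_q\subset\mathfrak h$, the span of the values of $B$ at points of $\bar P(q)$;
* $\mathfrak c_q\subset\mathfrak g$, the span of the values of $C$ at points of $\bar P(q)$ and the values of $\varphi$ at $q$ itself;
* $\mathfrak s\subset\mathfrak h$, the Lie algebra generated by the $\mathfrak b_q$ with $q\in Q$;
* $\mathfrak n$, the ideal of $\mathfrak s$ generated by the spaces $\mathfrak c_q\cdot\mathfrak b_q$ with $q\in Q$.

Lemma 1 shows that these last spaces lie in $\mathfrak s$. Let $N\subset H$ be the connected Lie subgroup with Lie algebra $\mathfrak n$. It need not be closed.

**Theorem A.** *Let $A,\bar A,B$ be arbitrary.*

1. *For every thin homotopy $J$, we have $h(J_0)^{-1}h(J_1)\in N$.*
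2. *For each fixed non-foliated reparametrization $\Phi$,*
$$\{\delta(\Gamma,\Phi):\Gamma\text{ a surface based at }p\}=N .$$
*The equality remains true with $\Gamma$ restricted to immersions if $\dim M\ge4$, and to embeddings if $\dim M\ge5$.*
3. *For every compact subset $K$ of the Lie group $N$, there is one surface $\Gamma$ with $K\subset\{\delta(\Gamma,\Theta):\Theta\in\mathcal D\}$.*

Part 2 is an equality of sets: no products or closures are taken. The map $\Phi$ may be arbitrarily close to the identity and supported in an arbitrarily small disc.

The spaces $\mathfrak b_q$ define the smallest $\bar A$-parallel subbundle $\mathcal B\subset P\times_G\mathfrak h$ containing the values of $B$.

**Corollary B.** *The following are equivalent.*

* *(a) There is a non-foliated $\Phi$ with $h(\Gamma\Phi)=h(\Gamma)$ for all $\Gamma$ based at $p$.*
* *(b) $h$ is invariant under all thin homotopies, at every base point.*
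* *(c) $C\cdot\mathcal B=0$ and $\varphi\cdot\mathcal B=0$.*

*Moreover, for a given reparametrization $\Phi$, the conclusion of [1, Theorem 2.3] holds for all $\Gamma$ if and only if either $\Phi$ is foliated or $[C,\tau\mathcal B]=[\varphi,\tau\mathcal B]=0$.*

The last result fixes the surface instead of the reparametrization. Give $E=\Gamma^*(P\times_G\mathfrak h)$ the connection induced by $\bar A$. Let $\mathcal B^\Gamma\subset E$ be the smallest parallel subbundle containing the values of $\Gamma^*B$.

**Theorem C.** *For any one surface $\Gamma$, the following are equivalent.*

* *(a) $h(\Gamma\Phi)=h(\Gamma)$ for all $\Phi\in\mathcal D$.*
* *(b) $h(\Gamma\Phi)=h(\Gamma)$ for all smooth $\Phi:I^2\to I^2$ mapping each edge into itself.*
* *(c) $\Gamma^*C$ annihilates $\mathcal B^\Gamma$ on $I^2$, and $\varphi(\partial_s\Gamma)$ annihilates $\mathcal B^\Gamma$ along the edge $t=1$.*

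To my knowledge these statements are new. Our starting point, Lemma 2, is the known path-space curvature computation [2, 4], adapted to two connections and free endpoints. For one connection and fixed endpoints, the sufficiency of the conditions (c) can be read off from that computation. The main new arguments are in §5, where one reparametrization is made to simulate many others, and in §7.

## 2. Preliminaries

We use matrix notation for identities that hold in any Lie group. We also use two standard facts about a connected Lie subgroup. A curve starting at $e$ whose left or right logarithmic derivative lies in its Lie algebra stays in the subgroup. A smooth map with values in the subgroup is smooth as a map into it.

If $\Phi$ is foliated with second component $\theta(s)$, then $\widehat{\Gamma\Phi}=\hat\Gamma\Phi$. A change of variables gives
$$\beta_{\Gamma\Phi}(s)=\theta'(s)\,\beta_\Gamma(\theta(s)),\qquad h(\Gamma\Phi)=h(\Gamma).\tag{2}$$
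Points where $\Gamma$ has rank at most 1 contribute nothing to $\beta_\Gamma$.

The space $\mathfrak b_q$ is constant along $\bar A$-horizontal paths. Equivariance gives $\mathfrak b_{qg}=g^{-1}\cdot\mathfrak b_q$ and $\mathfrak c_{qg}=\mathrm{Ad}(g^{-1})\mathfrak c_q$.

**Lemma 1.** *For $q\in Q$, we have $\mathfrak c_q\cdot\mathfrak b_q\subset\mathfrak s$.*

*Proof.* The holonomy group of $\bar A$ at $q$ preserves $\mathfrak b_q$. By the Ambrose–Singer theorem [13], its Lie algebra is spanned by the values of $F$ on $\bar P(q)$. Hence the values of $C=F+\tau B$ on $\bar P(q)$ map $\mathfrak b_q$ into $\mathfrak b_q+[\mathfrak b_q,\mathfrak b_q]\subset\mathfrak s$.

Now take a path in $M$ starting at $\pi(q)$ with velocity $v$. Its $A$- and $\bar A$-horizontal lifts from $q$ satisfy $q(r)=\bar q(r)g(r)$, with $g'(0)=-\varphi_q(v)$. For $Y\in\mathfrak b_q$ we have $g(r)^{-1}\cdot Y\in\mathfrak b_{q(r)}\subset\mathfrak s$. Differentiating gives $\varphi_q(v)\cdot Y\in\mathfrak s$. ∎

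## 3. The variation formula

Let $J$ be a thin homotopy, and let $\hat J(\cdot,r)$ be the lift of $J_r$. For $i\in\{s,r\}$ put
$$b_i=B(\partial_t\hat J,\partial_i\hat J),\qquad c_i=C(\partial_t\hat J,\partial_i\hat J),\qquad \kappa_i(t)=\varphi(\partial_i\hat J)\big|_{t=1}+\int_t^1c_i(u)\,du .$$

**Lemma 2.**
$$h(J_r)^{-1}\partial_rh(J_r)=\int_0^1\mathrm{Ad}\big(h_{J_r}(s)^{-1}\big)\int_0^1(\kappa_s\cdot b_r-\kappa_r\cdot b_s)\,dt\,ds.\tag{3}$$

*Proof.* On the face $t=1$, the curvature of $A$ pulls back to zero and $A(\partial_s\hat J)=0$. Thus $A(\partial_r\hat J)$ is independent of $s$ there. It vanishes at $s=0$, so it vanishes on the whole face.

Put $a_i=\bar A(\partial_i\hat J)$. At $t=1$ we therefore have $a_i=-\varphi(\partial_i\hat J)$. Since $\bar A(\partial_t\hat J)=0$, we also have $\partial_ta_i=F(\partial_t\hat J,\partial_i\hat J)=c_i-\tau b_i$. Hence
$$-a_i(t)=\kappa_i(t)-\int_t^1\tau b_i(u)\,du.\tag{4}$$

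The covariant derivative $dB+\bar A\wedge B$ vanishes on vertical vectors. Since $J$ has rank at most 2, its pullback by $\hat J$ is zero. That is,
$$\partial_t\big(B(\partial_s\hat J,\partial_r\hat J)\big)=\partial_sb_r-\partial_rb_s+a_s\cdot b_r-a_r\cdot b_s .$$
Integrate over $t$. The left side gives zero by the rank condition on the faces $t=0,1$. Put $\beta_i=\int_0^1b_i\,dt$. Using (4) and
$$\iint_{t<u}\big([b_s(u),b_r(t)]-[b_r(u),b_s(t)]\big)\,dt\,du=[\beta_s,\beta_r],$$
we obtain
$$\Omega:=\partial_s\beta_r-\partial_r\beta_s+[\beta_s,\beta_r]=\int_0^1(\kappa_s\cdot b_r-\kappa_r\cdot b_s)\,dt .$$

For $h=h_{J_r}(s)$, the equation $\partial_sh=-\beta_sh$ gives
$$\partial_s\big(h^{-1}\partial_rh+\mathrm{Ad}(h^{-1})\beta_r\big)=\mathrm{Ad}(h^{-1})\Omega .$$
Finally, $\beta_r=0$ at $s=0,1$ by the rank condition on those faces. Integrating over $s$ proves (3). ∎

**Proof of Theorem A(1).** Put $q=\hat J(1,s,r)\in Q$. Then $\kappa_i\in\mathfrak c_q$ and $b_i\in\mathfrak b_q$. Also, $h_{J_r}(s)$ lies in the connected subgroup with Lie algebra $\mathfrak s$, whose adjoint action preserves $\mathfrak n$. So the right side of (3) lies in $\mathfrak n$. ∎

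By (1), all defects lie in $N$.

## 4. Infinitesimal defects span $\mathfrak n$

For $\chi\in C_c^\infty((0,1)^2)$, let $\Psi^\chi_r\in\mathcal D$ be the flow of $\chi\,\partial_s$. It preserves each vertical line. Put
$$V(\Gamma,\chi)=\frac{d}{dr}\Big|_{r=0}\delta(\Gamma,\Psi^\chi_r).$$
For a surface $\Gamma$, write
$$b=B(\partial_t\hat\Gamma,\partial_s\hat\Gamma),\qquad c=C(\partial_t\hat\Gamma,\partial_s\hat\Gamma),\qquad \varphi_1(s)=\varphi(\partial_s\hat\Gamma(1,s)).$$

**Lemma 3.** *Suppose a subspace $W\subset\mathfrak h$ contains $V(\Gamma\Theta,\chi)$ for all $\Theta\in\mathcal D$ and all $\chi$. Then, for $u\le t$ and all $s$,*
$$c(t,s)\cdot b(u,s)\in\mathrm{Ad}(h_\Gamma(s))W,\qquad \varphi_1(s)\cdot b(u,s)\in\mathrm{Ad}(h_\Gamma(s))W .$$

*Proof.* Apply (3) to $J_r=\Gamma\Psi_r^\chi$ at $r=0$. There $b_r=\chi b$ and $\kappa_r=\int_t^1\chi c$. Fubini's theorem gives
$$V(\Gamma,\chi)=\iint\chi\;\mathrm{Ad}(h_\Gamma(s)^{-1})\,\partial_t\Big[\Big(\varphi_1+\int_t^1c\Big)\cdot\int_0^tb\Big]\,dt\,ds .$$
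The function $\chi$ is arbitrary, and the expression in square brackets vanishes at $t=0$. Therefore
$$\Big(\varphi_1+\int_t^1c\Big)\cdot\int_0^tb\ \in\ \mathrm{Ad}(h_\Gamma(s))W\quad\text{for all }t,s.\tag{5}$$
The same argument applies to every $\Gamma\Theta$ with $\Theta\in\mathcal D$.

Fix $s_0\in(0,1)$ and $\varrho\in C_c^\infty(-1,1)$ with $\varrho(0)=0$ and $\varrho'(0)=1$. For $f\in C_c^\infty(0,1)$ with $\|f\|_\infty\|\varrho'\|_\infty<1$, put
$$\Theta_\varepsilon(t,s)=\Big(t,\ s+\varepsilon f(t)\,\varrho\big((s-s_0)/\varepsilon\big)\Big).$$
For small $\varepsilon$ this lies in $\mathcal D$. It fixes the line $s=s_0$ pointwise. On that line, replacing $\Gamma$ by $\Gamma\Theta_\varepsilon$ multiplies $b$ and $c$ by $1+f$ and leaves $\varphi_1$ unchanged.

The first derivatives of $\Theta_\varepsilon$ are uniformly bounded, so the functions $\beta_{\Gamma\Theta_\varepsilon}$ are uniformly bounded. They equal $\beta_\Gamma$ where $|s-s_0|\ge\varepsilon$. Hence $h_{\Gamma\Theta_\varepsilon}(s_0)\to h_\Gamma(s_0)$ as $\varepsilon\to0$. Passing to the limit in (5), we get, on the line $s=s_0$,
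$$\Big(\varphi_1+\int_t^1(1+f)c\Big)\cdot\int_0^t(1+f)b\ \in\ W':=\mathrm{Ad}(h_\Gamma(s_0))W .$$

Take $f=xf_1+yf_2$, with $x,y$ small, $f_1$ supported in $(0,t)$ and $f_2$ supported in $(t,1)$. The left side is a polynomial in $x,y$, so its coefficients lie in $W'$. Since $f_1,f_2$ are arbitrary, the coefficient of $xy$ gives $c(t')\cdot b(u)\in W'$ for $u<t<t'$. The coefficient of $x$ gives $(\varphi_1+\int_t^1c)\cdot b(u)\in W'$ for $u<t$, and we let $t\to1$. The remaining values of the parameters follow by continuity. ∎

**Proposition 4.** *The vectors $V(\Gamma,\chi)$, with $\Gamma$ based at $p$, span $\mathfrak n$.*

*Proof.* For $q\in Q$, let $W_q$ be the corresponding span for surfaces based at $q$. Theorem A(1) gives $W_p\subset\mathfrak n$.

*Stacking surfaces.* Let $\Gamma,\Gamma'$ be based at $q,q'\in Q$. Join the top edge of $\Gamma$ to the bottom edge of $\Gamma'$ by three surfaces of rank at most 1:

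* shrink the top edge of $\Gamma$ along itself to its right endpoint;
* move this constant path along the projection of an $A$-horizontal path from $\hat\Gamma(1,1)$ to $q'$;
* grow the bottom edge of $\Gamma'$ from its right endpoint.

Reparametrize $s$ in each of the five pieces by a map that is flat at $0,1$ and an increasing diffeomorphism of $(0,1)$. Stacking them gives a smooth surface based at $q$, with transport $h(\Gamma')h(\Gamma)$. A vector field $\chi\partial_s$ on the domain of $\Gamma'$ becomes a vector field of the same kind on the stack. Consequently
$$\mathrm{Ad}(h(\Gamma)^{-1})\,W_{q'}\subset W_q .$$

Taking $\Gamma$ constant shows that $W=W_q$ is independent of $q\in Q$. Truncating $\Gamma$ at height $s$ shows that $\mathrm{Ad}(h_\Gamma(s)^{-1})$ preserves $W$. Differentiating at $s=0$ gives
$$[\beta_\Gamma(0),W]\subset W\quad\text{for every $\Gamma$ based at a point of }Q.\tag{6}$$

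*Choosing the bottom edge.* Fix $q\in Q$ and $q_1,q_2\in\bar P(q)$. There is an $\bar A$-horizontal path passing through $q_1$, then $q_2$, and ending at $q$. Inserting short retraced excursions, we can prescribe its projected velocities at $q_1$ and $q_2$. Its projection is the bottom edge of a surface based at $q$ with any prescribed field $\partial_s\Gamma(\cdot,0)$; use the exponential map of a complete metric on $M$.

Lemma 3 at $s=0$ therefore gives $\mathfrak c_q\cdot\mathfrak b_q\subset W$. Concentrating the field near the time of passage through $q_1$ shows that the vectors $\beta_\Gamma(0)$ span $\mathfrak b_q$. By (6), $W$ is then invariant under $\mathrm{ad}\,\mathfrak s$. Hence $\mathfrak n\subset W$. ∎

## 5. Simulating defects with one reparametrization

Call $\Sigma:I^2\to M$ a *sphere* if it equals $o$ near $\partial I^2$. Call $\eta:I\to M$ a *null loop* if it equals $o$ near $0$ and $1$, and its horizontal lifts $\eta^A,\eta^{\bar A}$ from $p$ both end at $p$. Write $\eta^A=\eta^{\bar A}g_\eta$. Concatenating or reversing null loops concatenates or reverses the functions $g_\eta:I\to G$.

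Define $k(\Sigma,\eta)=k(1)\in H$, where
$$k'k^{-1}=-g_\eta(s)^{-1}\cdot\beta_\Sigma(s),\qquad k(0)=e .$$
Let $\iota(t,s)=(t,1-s)$ and $\eta^-(s)=\eta(1-s)$. Since $\beta_{\Sigma\iota}(s)=-\beta_\Sigma(1-s)$, we have
$$k(\Sigma\iota,\eta^-)=k(\Sigma,\eta)^{-1}.\tag{7}$$

**Lemma 5.** *Given $\Gamma$ and $\chi$, there are a sphere $\Sigma$, a null loop $\eta$, and a flow $\tilde\Psi_r\in\mathcal D$ preserving each vertical line, such that*
$$k(\Sigma\tilde\Psi_r,\eta)=\delta(\Gamma,\Psi^\chi_r)\quad\text{for all }r.$$
*In particular, $k(\Sigma,\eta)=e$.*

*Proof.* For $1\le i\le4$ let $I_i=[i/6,(i+1)/6]$. Choose a smooth function $v_i$ equal to 0 to the left of $I_i$, equal to 1 to its right, and with positive derivative in its interior. Put $v_{ij}=v_i-v_j$ and $\lambda=v_{23}$, and define
$$\rho(t,s)=\big(1-v_{13}(t)v_{14}(s),\ v_{24}(t)\lambda(s)\big).$$
This maps $I^2$ into itself and equals $(1,0)$ near the boundary. Its Jacobian is $v_3'(t)\lambda'(s)$. For $s\in I_2\cup I_3$,
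$$\rho(t,s)=(v_3(t),\lambda(s))\ \text{ if } t\in I_3,\qquad \rho(t,s)=(1,v_{24}(t)\lambda(s))\ \text{ if } t\ge4/6 .$$

Set $\Sigma=\Gamma\rho$ and $\eta(s)=\Gamma(1,\lambda(s))$. The loop $\eta$ retraces itself, so it is null. The map $\rho$ takes the interior of $I_3\times I_2$ diffeomorphically onto the open square. Define $\tilde\Psi_r=\rho^{-1}\Psi_r^\chi\rho$ there, and extend it by the identity. It preserves each vertical line.

For $s\in I_2\cup I_3$, the lift of $\Sigma\tilde\Psi_r$ at $(4/6,s)$ is $\eta^{\bar A}(s)$. The lifts of $\Gamma$ and $\Gamma\Psi^\chi_r$ at $(1,\lambda(s))$ both equal $\eta^{\bar A}(s)g_\eta(s)$. By equivariance of $B$,
$$g_\eta(s)^{-1}\cdot\beta_{\Sigma\tilde\Psi_r}(s)=\begin{cases}\lambda'(s)\,\beta_{\Gamma\Psi_r^\chi}(\lambda(s)),&s\in I_2,\\ \lambda'(s)\,\beta_\Gamma(\lambda(s)),&s\in I_3,\\ 0,&\text{otherwise.}\end{cases}$$
The function $\lambda$ runs from 0 to 1 on $I_2$ and back on $I_3$. So the transport is $h(\Gamma)^{-1}h(\Gamma\Psi_r^\chi)$. ∎

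The next lemma places spheres in a region where two foliations are transverse. As in the Eckmann–Hilton argument, the two foliations can then meet the spheres in different orders.

**Lemma 6.** *Let $\Phi$ be non-foliated. There is a quarter-turn $R$ of the square with the following property. Given spheres $\Sigma_1,\dots,\Sigma_n$, null loops $\eta_1,\dots,\eta_n$ and a permutation $\sigma$, there is a surface $\Gamma$ with*
$$h(\Gamma)=k(\Sigma_n,\eta_n)\cdots k(\Sigma_1,\eta_1),\tag{8}$$
$$h(\Gamma\Phi)=k(\Sigma_{\sigma(n)}R,\eta_n)\cdots k(\Sigma_{\sigma(1)}R,\eta_1).\tag{9}$$
*In this construction, precomposing one sphere with a flow in $\mathcal D$ precomposes $\Gamma$ with a flow in $\mathcal D$.*

*Proof.* **Coordinates.** By (2), we may compose $\Phi$ on the right with a map $(t,s)\mapsto(t,\theta(s))$. So we may assume that $\Phi$ fixes the right edge pointwise.

Let $y(t,s)=s$, and let $x=y\circ\Phi^{-1}$. The function $(x-y)^2$ vanishes on the right edge. It does not vanish identically, because $\Phi$ is not foliated. Its $t$-derivative is therefore nonzero at some interior point, and there
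$$x\ne y,\qquad\partial_tx\ne0 .$$
Thus $(x,y)$ maps a closed neighbourhood $U\subset(0,1)^2$ of that point diffeomorphically onto $X\times Y$, where $X,Y\subset(0,1)$ are *disjoint* closed intervals.

Divide $X$ and $Y$ into consecutive intervals $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$. Let $x_j:X_j\to I$ and $y_i:Y_i\to I$ be the increasing affine bijections. For $i=\sigma(j)$, let $U_i\subset U$ correspond to $X_j\times Y_i$. Define $\zeta_i:U_i\to I^2$ and $R$ by
$$\begin{aligned}\zeta_i&=(x_j(x),\,y_i(y)),& R^{-1}(t,s)&=(1-s,t)&&\text{if }\partial_tx>0,\\ \zeta_i&=(1-x_j(x),\,y_i(y)),& R^{-1}(t,s)&=(s,1-t)&&\text{if }\partial_tx<0.\end{aligned}$$
Both $\zeta_i$ and $R^{-1}\zeta_i\Phi$ preserve orientation. Their second components are $y_i(s)$ and $x_j(s)$, respectively.

**The surface.** Let $\eta$ equal $\eta_i\circ y_i$ on each $Y_i$, equal $\eta_j\circ x_j$ on each $X_j$, and equal $o$ elsewhere. This defines a null loop, because $X\cap Y=\emptyset$. Choose $m:I\to I$ with $m(1)=1$ and $m(t)=0$ for all $(t,s)$ near $U$. Put $\nu(t,s)=m(t)s$, and define
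$$\Gamma=\Sigma_i\zeta_i\ \text{ on }U_i,\qquad\Gamma=\eta\circ\nu\ \text{ elsewhere.}$$
Both formulas equal $o$ near $\partial U_i$, so $\Gamma$ is smooth. Its right edge is $\eta$, and it has rank at most 1 outside the $U_i$.

**The two transports.** Consider a path in the square that starts at $(1,s)$ and avoids the interiors of the $U_i$. The $\bar A$-horizontal lift of its image, starting at $\eta^A(s)$, is $\eta^{\bar A}(\nu)\,g_\eta(s)$. At points of $U$ this equals $p\,g_\eta(s)$.

For $s$ in the interior of $Y_i$, the line $\{y=s\}$ crosses only the patch $U_i$, and does so in one arc. On that arc we therefore have $\hat\Gamma=(\hat\Sigma_i\zeta_i)\,g_\eta(s)$. A change of variables gives
$$\beta_\Gamma(s)=y_i'(s)\,\big(g_{\eta_i}^{-1}\cdot\beta_{\Sigma_i}\big)(y_i(s)).$$
Outside $Y$ we have $\beta_\Gamma=0$. This proves (8).

The map $\Phi$ takes the horizontal line of height $s$ to $\{x=s\}$, which also ends at $(1,s)$. For $s$ in the interior of $X_j$, this curve crosses only $U_i$, where $i=\sigma(j)$, again in one arc. On $\Phi^{-1}(U_i)$ we have $\Gamma\Phi=(\Sigma_iR)(R^{-1}\zeta_i\Phi)$. The same calculation gives
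$$\beta_{\Gamma\Phi}(s)=x_j'(s)\,\big(g_{\eta_j}^{-1}\cdot\beta_{\Sigma_iR}\big)(x_j(s)).$$
Outside $X$ we have $\beta_{\Gamma\Phi}=0$. This proves (9).

For the last assertion, conjugate the flow by $\zeta_i$ and extend it by the identity. ∎

**Proposition 7.** *Let $\Phi$ be non-foliated, and let $(\Gamma_1,\chi_1),\dots,(\Gamma_l,\chi_l)$ be given. There are a surface $\Gamma$ and a smooth family $\Theta_r\in\mathcal D$, $r\in\mathbb R^l$, with $\Theta_0=\mathrm{id}$, such that*
$$h(\Gamma\Theta_r)=e,\qquad h(\Gamma\Theta_r\Phi)=\Pi(r):=\delta(\Gamma_l,\Psi^{\chi_l}_{r_l})\cdots\delta(\Gamma_1,\Psi^{\chi_1}_{r_1}).$$

*Proof.* First let $l=1$. Take $\Sigma,\eta,\tilde\Psi_r$ from Lemma 5 and $R$ from Lemma 6. List the eight symmetries of the square as $d_1,\dots,d_8$, with $d_1=\mathrm{id}$ and $d_{2i}=d_{2i-1}\iota$. Put
$$\Sigma_i=\Sigma d_i,\qquad\eta_1=\eta,\qquad\eta_2=\eta^-,$$
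and let $\eta_3,\dots,\eta_8$ be constant. Define $\sigma$ by $d_{\sigma(i)}=d_iR^{-1}$.

Then $\Sigma_{\sigma(i)}R=\Sigma_i$, so (8) and (9) are the same product. By (7), its factors cancel in consecutive pairs.

Now replace the single sphere $\Sigma_{\sigma(1)}=\Sigma R^{-1}$ by
$$\Sigma\tilde\Psi_rR^{-1}=(\Sigma R^{-1})(R\tilde\Psi_rR^{-1}).$$
The map $R\tilde\Psi_rR^{-1}$ preserves each horizontal line. By (2), the function $\beta$ of this sphere is unchanged, so (8) still equals $e$. In (9), only the rightmost factor changes, from $k(\Sigma,\eta)=e$ to $k(\Sigma\tilde\Psi_r,\eta)$. So (9) becomes $\delta(\Gamma_1,\Psi_r^{\chi_1})$. The last assertion of Lemma 6 supplies $\Theta_r$.

For general $l$, apply Lemma 6 to $l$ consecutive blocks of eight spheres, with $\sigma$ acting within each block as above. ∎

## 6. Proofs of Theorem A(2), A(3) and Corollary B

We may assume $\mathfrak n\neq0$ in Theorem A, since otherwise parts 2 and 3 follow from part 1.

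**The set of defects.** By Proposition 4, choose pairs $(\Gamma_i,\chi_i)$ whose vectors $V(\Gamma_i,\chi_i)$ form a basis of $\mathfrak n$. The associated map $\Pi$ takes values in $N$ and is a local diffeomorphism at 0. It maps a neighbourhood of 0 diffeomorphically onto an open neighbourhood $O$ of $e$ in $N$.

Since $N$ is connected, the increasing open sets $O^j$ cover it. If we repeat the list of pairs $j$ times, the image of the new map $\Pi$ contains $O^j$. Proposition 7 gives
$$\delta(\Gamma\Theta_r,\Phi)=\Pi(r).$$
Thus every element of $N$ is a defect of $\Phi$. The reverse inclusion follows from part 1.

**Compact sets.** A compact set $K$ lies in some $O^j$. Take any non-foliated $\Phi$. Then $\Phi^{-1}\Theta_r\Phi\in\mathcal D$ and
$$\delta(\Gamma\Phi,\ \Phi^{-1}\Theta_r\Phi)=\Pi(0)^{-1}\Pi(r)=\Pi(r).$$
So the surface $\Gamma\Phi$ proves part 3.

**Immersions and embeddings.** Let $a\in O^j$. Varying only one block of parameters, we find a closed ball $\mathbb B$ of dimension $\dim N$ that $\Pi$ embeds in $N$, with its centre mapped to $a$. Choose a chart of $H$ at $a$ adapted to the foliation by cosets of $N$. Shrink $\mathbb B$ so that $\Pi(\mathbb B)$ lies in the plaque through $a$.

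By Whitney's density theorems [14], immersions are $C^\infty$-dense among maps $I^2\to M$ if $\dim M\ge4$, and embeddings are dense if $\dim M\ge5$. Choose such a map $\Gamma'$ close to $\Gamma$. After composing with a diffeomorphism of $M$ close to the identity, we may assume $\Gamma'(1,0)=o$. Short geodesics join $\Gamma$ to $\Gamma'$ through based surfaces $\Gamma^v$, $v\in I$, all close to $\Gamma$.

The map $(v,r)\mapsto\delta(\Gamma^v\Theta_r,\Phi)$ on $I\times\mathbb B$ takes values in $N$. By continuous dependence for ordinary differential equations, it is uniformly close to $\Pi(r)$, and so stays in the chart. The group $N$ meets the chart in countably many plaques, so the connected image lies in the plaque through $a$.

At $v=1$ we thus have a continuous map from $\mathbb B$ to this plaque, uniformly close to the embedding $\Pi|_{\mathbb B}$. By Brouwer's fixed point theorem it takes the value $a$, at some $r$. The surface $\Gamma'\Theta_r$ is the required immersion or embedding. ∎

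**Proof of Corollary B.** The set $Q$ meets every fibre of $P$. By equivariance, (c) is therefore equivalent to $\mathfrak n=0$, for any choice of $p$. Theorem A(2) gives (a)⇒(c), Theorem A(1) gives (c)⇒(b), and (1) gives (b)⇒(a).

For the last assertion, use the crossed module $G\to G$ given by the identity and conjugation, with the 2-form $\tau B$. This replaces $h$ by $\tau(h)$ and $\mathcal B$ by $\tau\mathcal B$, and leaves $C$ and $\varphi$ unchanged. The equivalence just proved handles non-foliated $\Phi$, and (2) handles foliated $\Phi$. ∎

## 7. Proof of Theorem C

The implication (b)⇒(a) is trivial.

For (c)⇒(b), apply (3) to the homotopy (1). The frames $\hat J(\cdot,s,r)$ are parallel along a path in the square, so in these frames $\mathcal B^\Gamma$ is one fixed subspace of $\mathfrak h$. That subspace contains each $b_i(t)$. By (c), it is annihilated by each $\kappa_i(t)$. Thus (3) vanishes.

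Assume (a). Fix a point $z$ in the open square or the open right edge. Let $K_z$ be $(\Gamma^*C)_z(\partial_t,\partial_s)$ in the first case and $\varphi(\partial_s\Gamma(z))$ in the second. It acts on $E_z$. By continuity it suffices to prove $K_z\cdot\mathcal B_z^\Gamma=0$. For $w\in I^2$, put $B_w=(\Gamma^*B)_w(\partial_t,\partial_s)\in E_w$.

**Step 1: transport along leaves.** A *leaf* is a curve $\Phi(\cdot,s)$ with $\Phi\in\mathcal D$ and $0<s<1$. For an interior point $w\ne z$, consider the parallel transports $E_w\to E_z$ along leaves that pass through $w$ and later through $z$. Let $Z(w)$ be the closure of this set of linear maps.

By (a), Lemma 3 applies to every $\Gamma\Phi$, $\Phi\in\mathcal D$, with $W=0$. Since the Jacobian of $\Phi$ never vanishes, it gives
$$K_z\cdot TB_w=0\quad\text{for all }T\in Z(w).\tag{10}$$

Leaves are simple arcs, whereas $\mathcal B^\Gamma$ involves transport along arbitrary paths. We pass from one to the other by thin finger moves.

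**Step 2: moving the initial point.** Let $[w',w]$ be a horizontal or vertical segment in the open square, avoiding $z$. Let $S:E_{w'}\to E_w$ be transport along it. We claim that
$$Z(w)\,S\subset Z(w').\tag{11}$$

Name the two coordinates $x,y$ so that the segment lies in $\{y=y_0\}$. Trivialize $E$ by a frame parallel in the $x$-direction. The connection form is then $\Lambda\,dy$, with $\Lambda$ bounded, and $S$ is the identity matrix.

Choose $f\in C_c^\infty(0,1)$ so that the time-one flow of $f(x)\partial_x$ takes $w$ to $w'$, and so that $\operatorname{supp}f\times\{y_0\}$ avoids $z$. Choose $\varrho\in C_c^\infty(-1,1)$ with $\varrho(0)=1$. Let $\Xi_\varepsilon$ be the time-one flow of
$$f(x)\,\varrho\big((y-y_0)/\varepsilon\big)\,\partial_x .$$
For small $\varepsilon$, this map belongs to $\mathcal D$, fixes $z$, takes $w$ to $w'$, and preserves $y$.

Let $\gamma$ be an arc of a leaf from $w$ to $z$, with $y$-coordinate $y(u)$. Then $\Xi_\varepsilon\gamma$ is an arc of a leaf from $w'$ to $z$. The transport equations along the two arcs have the uniformly bounded coefficients $\Lambda(\gamma)\dot y$ and $\Lambda(\Xi_\varepsilon\gamma)\dot y$. Their $L^1$-distance is at most
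$$2\|\Lambda\|_\infty\int_{\{|y(u)-y_0|\le\varepsilon\}}|\dot y(u)|\,du .$$
This tends to zero, because $\dot y=0$ almost everywhere on $\{y=y_0\}$. By Grönwall's inequality, the transport matrices along $\Xi_\varepsilon\gamma$ converge to the one along $\gamma$. Taking closures proves (11).

**Step 3: arbitrary paths.** A *staircase* is a finite concatenation of horizontal and vertical segments. At each point of the square, take the span of the transports of all the $B_w$ along staircases ending there. These spaces are carried to each other by horizontal and vertical transport. They therefore form a smooth subbundle preserved by both coordinate covariant derivatives, and hence a parallel subbundle. By minimality, it is $\mathcal B^\Gamma$.

Consider a staircase from $w$ to $z$ which, before its final instant, stays in the open square and avoids $z$, and which arrives at $z$ horizontally from the left. Its final segment lies on a leaf. Applying (11) backwards, segment by segment, shows that its transport $T$ lies in $Z(w)$. Thus $K_z\cdot TB_w=0$ by (10).

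Any staircase ending at $z$ can be brought into this form by moving its segments slightly and appending two short segments. This changes $TB_w$ arbitrarily little. Hence $K_z\cdot\mathcal B_z^\Gamma=0$, which proves (c). ∎

## 8. Examples

In these examples $G=H$, $\tau$ is the identity, and $\alpha$ is conjugation.

**Invariance without the hypotheses of [1].** Let $G=SU(2)\times SU(2)$ and write $F=(F_1,F_2)$. Take $B=(-F_1,0)$ and $\varphi=(0,\varphi_2)$, with $\varphi_2$ arbitrary. Corollary B gives thin homotopy invariance, although $C=(0,F_2)$ and $\varphi$ need not vanish or be central.

**A dichotomy for simple groups.** Let $G$ be connected with simple Lie algebra, let $\bar A$ have holonomy algebra $\mathfrak g$, and suppose $B\not\equiv0$. Each $\mathfrak b_q$ is a nonzero ideal, so $\mathfrak b_q=\mathfrak s=\mathfrak g$. Thus either $C=\varphi=0$ or $N=G$. In the second case, every non-foliated reparametrization has every element of $G$ as a defect.

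**There is no local criterion.** Take the trivial $SU(2)$-bundle over $\mathbb R^2$, with $A=\bar A$ the trivial connection. Let $B=\mu_1X_1+\mu_2X_2$, where $\mu_1,\mu_2$ are nonzero 2-forms with disjoint compact supports and $[X_1,X_2]\ne0$. Every point has a neighbourhood on which the restricted data satisfy Corollary B(c). Globally, however, $N=SU(2)$. By Theorem A(3), the transports of the reparametrizations of one surface exhaust $SU(2)$. In particular, no system of local differential equations for $(A,\bar A,B)$ characterizes invariance.
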